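# POTENTIAL-INDEPENDENT BOUNDS ON HEAVY MESON MASS SPLITTINGS AND DECAY CONSTANTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The heavy-quark relation between the light-flavor dependences of the $B$ and $D$ hyperfine splittings now fails by 19 standard deviations. Within the constituent quark model it is replaced by two-sided bounds which involve no expansion in $1/m_Q$ or $m_s$. They hold for a class of potentials containing every positive mixture of powers from Coulomb to linear. The bounds follow from a theorem that $|\Psi(0)|^2/\mu$ is a complete Bernstein function of the squared reduced mass $\mu^2$. With standard quark masses, the charm data require $(B_s^*-B_s)-(B^{*0}-B^0)$ to lie between 3.2 and 6.1 MeV. The first-order relation gives 1.16 MeV, and the measured value is $3.94\pm0.14$ MeV. Ratios of decay constants are bounded in the same way.

## 1. Introduction

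The hyperfine splittings of $D$ and $B$ mesons are now measured well enough to test heavy-quark symmetry beyond first order. With particle symbols denoting masses, let

$$\delta_D=(D_s^*-D_s)-(D^{*+}-D^+),\qquad \delta_B=(B_s^*-B_s)-(B^{*0}-B^0). \tag{1}$$

Rosner and Wise [1] found $\delta_B=(m_c/m_b)\delta_D$ at first order in $1/m_Q$. This is the mass prediction of Ref. [2], where decay constants were also estimated in the constituent quark model with equal $B$ and $D$ wave functions (see also [3]). Goity and Jayalath [4] included QCD running and obtained $\delta_B=0.90\pm0.16$ MeV. Randall and Sather [5] warned that higher orders in $1/m_Q$ could dominate, and estimated their magnitude. CMS has since measured $\delta_B=3.94\pm0.14$ MeV [6].

We bound the correction, in sign and size, in the constituent model without choosing a potential. This requires control of how the wave function at the origin depends on the reduced mass. Rosner, Quigg and Thacker [7] proved that $|\Psi(0)|^2/\mu$ increases with $\mu$ for concave potentials, and related results are reviewed in [8]. Such first-derivative bounds leave even the sign of the correction open. Quark-model treatments of the splittings have used particular potentials [9].

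Our main result is an integral representation of $|\Psi(0)|^2$ which constrains all its mass derivatives at once. To our knowledge it is new. It is a theorem about the Schrödinger equation, so its consequences for mesons are exact in the model but are not theorems of QCD.

## 2. Masses of $D$ and $B$ mesons

Let $N(\mu)=|\Psi(0)|^2$ for the ground state of ${\bf p}^2/2\mu+V(r)$, with $V$ independent of flavor. As in [2,3], the spin-spin contact interaction is taken to first order. The splitting in the $Q\bar q$ system is then

$$H_{Qq}=\frac{\kappa_Q\,N(\mu_{Qq})}{m_qm_Q},\qquad \mu_{Qq}=\frac{m_qm_Q}{m_q+m_Q},\qquad q=d,s. \tag{2}$$

The constants $\kappa_c$ and $\kappa_b$ are arbitrary. They absorb the running with $m_Q$, and also the electromagnetic contact term, since $d$ and $s$ have equal charges. We assume $m_d<m_s$ and $m_c<m_b$.

We call $V$ *admissible* if the force is a nonzero Stieltjes function of $r^2$:

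$$F(r)\equiv V'(r)=k+\int_{[0,\infty)}\frac{d\sigma(\tau)}{r^2+\tau},\qquad k\ge0,\quad \sigma\ge0,\quad \int\frac{d\sigma}{1+\tau}<\infty . \tag{3}$$

An atom of $\sigma$ at $\tau=0$ gives the Coulomb-plus-linear potential. The choice $d\sigma=\pi^{-1}\cos(\pi\nu/2)\,\tau^{(\nu-1)/2}d\tau$ gives $F=r^{\nu-1}$ for $-1<\nu<1$, including the logarithmic potential. All positive combinations are admissible. Near the origin $V\ge-C/r$, and at large distances $F\ge c/r^2$ with $c>0$, so an isolated ground state exists for every $\mu$.

**Theorem.** *For every admissible potential there are a constant $C>0$ and a measurable function $\eta(t)$, with $0\le\eta\le1$, such that for all $\mu>0$*

$$N(\mu)=\mu\,G(\mu^2),\qquad G(z)=C\exp\int_0^\infty\eta(t)\left[\frac1{t+1}-\frac1{t+z}\right]dt . \tag{4}$$

Here masses are measured in any fixed unit. Functions $G$ of this form are called complete Bernstein functions [10]. The linear and Coulomb potentials have $\eta\equiv0$ and $\eta\equiv1$. We prove the theorem in Sec. 3 and first draw two consequences.

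**The sign of the correction.** Put $p=d\ln N/d\ln\mu$ and $p'=dp/d\ln\mu$. Differentiating (4) and changing variable to $y=\mu^2/(t+\mu^2)$, we find

$$p=1+2\int_0^1\eta\,dy,\qquad p'=4\int_0^1\eta\,(1-2y)\,dy . \tag{5}$$

The first formula gives the familiar range $1\le p\le3$. With $X=1/\mu$, the two together give

$$X^2\frac{d^2\ln N}{dX^2}=p+p'=1+\int_0^1\eta\,(6-8y)\,dy\ \in\ \left[\frac34,\frac{13}4\right]. \tag{6}$$

The endpoints come from taking $\eta=1$ only for $y>3/4$, or only for $y<3/4$.

Now define

$$R=\frac{H_{bs}/H_{bd}}{H_{cs}/H_{cd}}=\frac{N(\mu_{bs})N(\mu_{cd})}{N(\mu_{bd})N(\mu_{cs})},\qquad R_0=\frac{(m_c+m_s)(m_b+m_d)}{(m_c+m_d)(m_b+m_s)}>1 . \tag{7}$$

The Rosner–Wise relation, with its coefficient taken from the splittings themselves, states that $R=1$.

Since $X=1/m_q+1/m_Q$, the quantity $\ln R$ is the integral of $d^2\ln N/dX^2$ over the rectangle $[1/m_s,1/m_d]\times[1/m_b,1/m_c]$. The integral of $X^{-2}$ over this rectangle is $\ln R_0$. Hence

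$$\boxed{\,R_0^{3/4}\le R\le R_0^{13/4}\,} \tag{8}$$

Thus $R>1$ for every admissible potential and all quark masses: $\delta_B$ always exceeds its first-order value. Equation (8) would still hold if (2) contained an arbitrary factor depending only on the light flavor, such as an anomalous chromomagnetic moment. For a pure power $r^\nu$, scaling [8] gives $R=R_0^{3/(2+\nu)}$, in agreement with (8).

**The size of the correction.** The charm splittings give a narrower range. Write $z_{Qq}=\mu_{Qq}^2$ and $\zeta_{Qq}=1/z_{Qq}$, and set

$$g_Q\equiv\frac{H_{Qs}}{H_{Qd}}\,\frac{m_Q+m_s}{m_Q+m_d}=\frac{G(z_{Qs})}{G(z_{Qd})} . \tag{9}$$

By (4), $1\le g_c\le z_{cs}/z_{cd}$. We take both inequalities to be strict, as they are for the data. Then

$$\boxed{\ \frac{\zeta_{bd}-\zeta_{bs}}{\zeta_{bs}+A}\ \le\ g_b-1\ \le\ \frac{z_{bs}-z_{bd}}{z_{bd}+T}\ } \tag{10}$$

where the positive numbers

$$T=\frac{z_{cs}-z_{cd}}{g_c-1}-z_{cd},\qquad A=\frac{\zeta_{cd}-\zeta_{cs}}{g_c-1}-\zeta_{cs} \tag{11}$$

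involve only charm quantities.

To prove (10), write $\ln g_Q=\int\eta K_Q\,dt$, with

$$K_Q(t)=\frac{z_{Qs}-z_{Qd}}{(t+z_{Qd})(t+z_{Qs})}.$$

The ratio $K_b/K_c$ increases with $t$, because $z_{bq}>z_{cq}$.

Let $\eta_+$ equal 1 for $t>T$ and 0 otherwise. It gives $G\propto z+T$, and so reproduces $g_c$ by (11). If $\rho=K_b(T)/K_c(T)$, then

$$(\eta_+-\eta)(K_b-\rho K_c)\ge0\quad\hbox{for every }t .$$

On integration the $K_c$ term drops out, and the upper bound follows.

Similarly, let $\eta_-$ equal 1 only for $t<1/A$. It gives $1/G\propto z^{-1}+A$ and also reproduces $g_c$. The same argument, with the inequality reversed, gives the lower bound.

These bounds are the best that follow from (4). We do not claim that a potential attains them.

## 3. The wave function at the origin

We prove (4) by continuing the ground state to complex mass and showing that

$$\arg\mu<\arg N(\mu)<3\arg\mu\qquad(0<\arg\mu<\pi/2). \tag{12}$$

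Following the zeros of an eigenfunction along complex rays is the method used by Loeffel, Martin, Simon and Wightman [11] for the energies of the anharmonic oscillator. The additional ingredient here is formula (16), which controls the normalization integral.

Until the last step we take a *regular* force,

$$F=k+\sum_{j=1}^n\frac{c_j}{r^2+\tau_j},\qquad k,c_j,\tau_j>0,\quad n\ge1 .$$

Then $V$ is analytic in ${\rm Re}\,r>0$ and near $r=0$. With a suitable additive constant, $V=kr+O(1/r)$ at infinity. Each term of the sum has its argument between $0$ and $2\varphi$ at $r=xe^{-i\varphi}$, so

$$0<\arg F(xe^{-i\varphi})<2\varphi\qquad(x>0,\ 0<\varphi<\pi/2). \tag{13}$$

Put $\lambda=2\mu=|\lambda|e^{i\theta}$ and $\epsilon=\lambda E$. The radial equation is $u''=(\lambda V-\epsilon)u$. By the Liouville–Green theorem [12] it has a solution, analytic in $\lambda$ and $\epsilon$, with

$$u=r^{-1/4}\exp\left[-\tfrac23(\lambda k)^{1/2}r^{3/2}+\epsilon(\lambda k)^{-1/2}r^{1/2}\right]\,[1+o(1)] \tag{14}$$

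as $r\to\infty$. This estimate may be differentiated. It is uniform in closed subsectors of $|\arg r|<\pi/2$, $|\theta+3\arg r|<\pi$, and locally uniform in the parameters. For $0\le\theta<\pi/2$ it covers the sector

$$\Sigma_\theta=\{r\neq0:\ -\theta\le\arg r\le0\}.$$

Eigenvalues are the roots of $u(0)=0$. At an eigenvalue define

$$\psi(r)=\frac{u(r)}{r\,u'(0)},\qquad I=\int_0^\infty r^2\psi^2\,dr , \tag{15}$$

with no complex conjugation. Thus $\psi(0)=1$, and $N=1/(4\pi I)$ for the ground state at real $\lambda$.

Integrating $(u\,\partial_\epsilon u'-u'\partial_\epsilon u)'=-u^2$ gives $u'(0)\,\partial_\epsilon u(0)=-\int_0^\infty u^2dr$. An eigenvalue is therefore a simple root, and continues analytically in $\lambda$, wherever $I\ne0$.

**Step 1: the phase along rays.** Take any eigenfunction with $0<\theta<\pi/2$, and let $v(x)=u(xe^{-i\varphi})$ with $0\le\varphi\le\theta$. Then $v''=Uv$, where

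$$U(x)=e^{-2i\varphi}\left[\lambda V(xe^{-i\varphi})-\epsilon\right],\qquad U'(x)=\lambda e^{-3i\varphi}F(xe^{-i\varphi}).$$

By (13), $\arg U'$ lies in $(0,\pi)$ for $0\le\varphi\le\theta/3$, and in $(-2\theta,0)$ for $\varphi=\theta$. So ${\rm Im}\,U$ is strictly increasing in the first case and strictly decreasing in the second.

The current $J={\rm Im}(\bar vv')$ obeys $J'=|v|^2\,{\rm Im}\,U$ and vanishes at $x=0$ and $x=\infty$. Hence ${\rm Im}\,U$ changes sign exactly once. It follows that $J<0$ for all $x>0$ in the first case, and $J>0$ in the second.

In particular, $u$ has no zero on any of these rays. Since $d\arg v/dx=J/|v|^2$, the phase of $\psi$ decreases from zero along $\arg r=-\theta/3$, and increases from zero along $\arg r=-\theta$.

**Step 2: the normalization integral.** Suppose also that $u$ has no zero in $\Sigma_\theta$. Then $L=-\ln\psi$, with $L(0)=0$, is analytic in the smaller sector

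$$S=\{-\theta\le\arg r\le-\theta/3\}.$$

By Step 1, ${\rm Im}\,L<0$ on the lower edge of $S$ and ${\rm Im}\,L>0$ on the upper edge. By (14), ${\rm Re}\,L\ge c|r|^{3/2}$ at large $|r|$ in $S$, for some $c>0$.

Fix a real $w\ne0$ and cut off $S$ at a large radius. The image under $L$ of the boundary leaves the origin through the lower half-plane. It meets the real axis again only far to the right, and returns through the upper half-plane. It therefore winds once around $w$ if $w>0$, and not at all if $w<0$.

For each $w>0$ the equation $L(r)=w$ thus has exactly one root $r(w)$ in $S$. This root is simple and interior, so it depends smoothly on $w$. Since $L$ takes no negative values, the open mapping theorem excludes interior zeros of $L$. Hence $r(w)\to0$ as $w\to0$. Also $r(w)\to\infty$, with $|r(w)|=O(w^{2/3})$, as $w\to\infty$.

Move the contour in (15) onto this curve and integrate by parts:

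$$I=\frac13\int_{w=0}^\infty e^{-2w}\,d\left[r(w)^3\right]=\frac23\int_0^\infty r(w)^3\,e^{-2w}\,dw . \tag{16}$$

Every $r(w)^3$ lies in the open cone $-3\theta<\arg<-\theta$. This cone is convex because $2\theta<\pi$. Therefore $I\ne0$ and $-3\theta<\arg I<-\theta$.

**Step 3: continuation of the ground state.** Fix $|\lambda|$ and increase $\theta$ from zero, where $I>0$. For small $\theta$ there are no zeros in $\Sigma_\theta$, because $\psi>0$ on the real axis at $\theta=0$ and (14) excludes distant zeros.

As $\theta$ grows, no zero can enter through an edge (Step 1), from the origin ($\psi(0)=1$), or from infinity (Eq. (14)). So Step 2 applies for as long as the branch exists.

Suppose the branch exists for $\theta<\theta_*$, with $0<\theta_*<\pi/2$. We first show that $\epsilon$ stays bounded as $\theta\to\theta_*$. On the ray $\varphi=\theta/3$,

$$U=|\lambda|kx+W(x)-\tilde\epsilon,\qquad \tilde\epsilon=e^{-2i\theta/3}\epsilon,$$

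with $W$ uniformly bounded. Multiplying $v''=Uv$ by $\bar v$ and integrating gives

$$\tilde\epsilon\int|v|^2dx=\int\left(|v'|^2+|\lambda|kx|v|^2+W|v|^2\right)dx .$$

Hence ${\rm Im}\,\tilde\epsilon$ is bounded and ${\rm Re}\,\tilde\epsilon$ is bounded below.

If $|\epsilon|\to\infty$ along a sequence, then $\arg\epsilon\to2\theta_*/3$. In the variable $\xi=\epsilon^{1/2}r$, the function $\epsilon^{1/2}u/u'(0)$ tends to $\sin\xi$ on compact sets. By Hurwitz's theorem, $u$ then has a zero at $r=[\pi+o(1)]\epsilon^{-1/2}$. The argument of this zero tends to $-\theta_*/3$, so it lies inside $\Sigma_\theta$. This is a contradiction.

Thus $\epsilon$ has a finite limit point, which is an eigenvalue at $\theta_*$. Its eigenfunction has no zeros inside $\Sigma_{\theta_*}$ by Hurwitz's theorem, and none on the edges by Step 1. By Step 2 the eigenvalue is simple, so the branch continues through $\theta_*$.

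Every $\theta<\pi/2$ is therefore reached, and continuations along neighboring arcs agree by local uniqueness. With Schwarz reflection, $N=1/(4\pi I)$ is analytic in ${\rm Re}\,\mu>0$, and Step 2 gives (12).

It follows that $G(z)=N(\sqrt z)/\sqrt z$ is analytic off $(-\infty,0]$ and positive for $z>0$. In the upper half-plane it obeys $0<\arg G<\arg z<\pi$. The exponential representation theorem [10] states that such a function has the form (4). This proves the theorem for regular forces.

**Step 4: general admissible forces.** Approximate the finite measure $d\sigma/(1+\tau)$ weakly by finite sums of atoms in $(0,\infty)$. Add $1/n$ to $k$, and add a vanishingly small atom if $\sigma=0$. This gives regular forces $F_n\to F$ with $F_n\le C(1+r^{-2})$. Normalizing $V_n(1)=V(1)=0$, we have $V_n\to V$ locally uniformly and $|V_n|\le C(r+1/r)$.

Fix $\mu>0$ and let $u_n\ge0$ be the normalized ground states. Compactly supported trial functions give $\limsup E_n\le E$. Hardy's inequality then bounds $E_n$ below and bounds $\int u_n'^2dr$, so that $u_n\le Cr^{1/2}$.

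Choose $r_0$ with $V(r_0)>E$. Since each $V_n$ increases, $V_n-E_n$ has a fixed positive lower bound on $r\ge r_0$ for large $n$. The $u_n$ therefore decay exponentially, uniformly in $n$. Every limit point is a normalized nonnegative eigenfunction of $V$, and hence is its ground state $u$.

For a smooth compactly supported $\chi$ equal to 1 near the origin,

$$u_n'(0)=\int_0^\infty u_n\left[\chi''-\lambda(V_n-E_n)\chi\right]dr .$$

Dominated convergence gives $u_n'(0)\to u'(0)$, so $N_n(\mu)\to N(\mu)$. Finally, the functions $\eta_n$ have a weak-$*$ limit point with values in $[0,1]$, and the kernel in (4) is integrable. Equation (4) passes to the limit. ∎

## 4. Predictions for decay constants

The lowest-order constants obey $[f_M^{(0)}]^2M_M=12N$ [3]. For numerical values we use the masses of [2,3],

$$(m_d,m_s,m_c,m_b)=(310,\,485,\,1662,\,5000)\ {\rm MeV}.$$

These give $R_0=1.054$ and

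$$(z_{cd},z_{cs},z_{bd},z_{bs})=(0.06826,\ 0.14096,\ 0.08521,\ 0.19547)\ {\rm GeV}^2 .$$

The splittings $D^{*+}-D^+=140.603\pm0.015$ MeV [13] and $D_s^*-D_s=144.20\pm0.06$ MeV [14] then give

$$g_c=1.1166,\qquad T=0.555\ {\rm GeV}^2,\qquad A=57.7\ {\rm GeV}^{-2}.$$

The assumption of equal $B$ and $D$ wave functions can now be dropped. The kernel for $\ln[G(z_{bd})/G(z_{cd})]$, divided by $K_c$, is proportional to $(t+z_{cs})/(t+z_{bd})$. This decreases with $t$, since $z_{bd}<z_{cs}$. The argument for (10) thus applies with the roles of $\eta_\pm$ exchanged:

$$\frac{z_{bd}+T}{z_{cd}+T}\le\frac{G(z_{bd})}{G(z_{cd})}\le\frac{\zeta_{cd}+A}{\zeta_{bd}+A},\qquad\hbox{or}\qquad 1.148\le\frac{|\Psi(0)|_B^2}{|\Psi(0)|_D^2}\le1.164 . \tag{17}$$

The ratio set equal to 1 in [2,3] is fixed to $\pm0.7\%$, whatever the admissible potential.

The double ratio introduced by Grinstein [15] follows from (7) and (10):

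$$\frac{f^{(0)}_{B_s}/f^{(0)}_B}{f^{(0)}_{D_s}/f^{(0)}_D}=\left[R\,\frac{M_BM_{D_s}}{M_{B_s}M_D}\right]^{1/2}\in[1.04,\ 1.07]. \tag{18}$$

Equation (8) also applies when both quarks are heavy, where the nonrelativistic description is best. Replacing $(d,s)$ by $(c,b)$ gives $R_0=(m_c+m_b)^2/4m_cm_b=1.335$ and

$$0.62\le\frac{|\Psi(0)|^2_{b\bar c}}{|\Psi(0)|_{c\bar c}\,|\Psi(0)|_{b\bar b}}\le0.90 . \tag{19}$$

This bounds $f^{(0)}_{B_c}$ in terms of quarkonium wave functions. Approximate interpolation formulas for the same quantity were given in [16].

## 5. Comparison with experiment

The charm data give $\delta_D=3.60\pm0.06$ MeV. CMS [6] finds $B^{*0}-B^0=45.47\pm0.06$ MeV and $H_{bs}/H_{bd}=1.0866\pm0.0032$, so that

$$R=1.059\pm0.003 .$$

The first-order value $R=1$, which corresponds to $\delta_B=1.16$ MeV, is excluded by 19 standard deviations. The measured $R$ satisfies (8), which reads $1.040\le R\le1.187$.

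Equation (10) gives $1.1054\le g_b\le1.1722$, or

$$3.2\ {\rm MeV}\le\delta_B\le6.1\ {\rm MeV}. \tag{20}$$

The error in the charm input moves the endpoints by about 0.03 MeV. The $B_s^*$ mass is not an input, although it was measured before this work. The table compares (20) with earlier results and shows the effect of using the quark masses of two other models [17].

| Source | $\delta_B$ (MeV) |
|---|---|
| First order in $1/m_Q$ [1], present data | $1.16\pm0.02$ |
| First order with QCD running [4], 2007 data | $0.90\pm0.16$ |
| Only $1\le p\le3$ and the charm data | $-1.5$ to $23$ |
| Eq. (10), masses $(310,485,1662,5000)$ MeV | $3.2$ to $6.1$ |
| Eq. (10), masses $(330,550,1820,5120)$ MeV | $3.4$ to $6.6$ |
| Eq. (10), masses $(220,419,1628,4977)$ MeV | $3.8$ to $6.7$ |
| Experiment [6] | $3.94\pm0.14$ |

The third row uses the masses of Sec. 4 and lets $p(\mu)$ vary freely subject to the measured $g_c$. The theorem narrows that range by a factor of eight. For all three mass sets, our interval contains the measurement and excludes the first-order prediction.

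For comparison, the lattice ratio $H_{bs}/H_{bd}=1.007\pm0.034$ [18] corresponds to $\delta_B=0.3\pm1.5$ MeV. A recent continuum calculation [19] gives 48.2 and 47.0 MeV for the two splittings, with errors of about 1 MeV each.

The model omits relativistic motion of the light quark, meson loops, and second-order effects of the spin-spin force. These also contribute to $\delta_B$ at order $1/m_Q^2$, and the theorem does not bound them. Their size is suggested by (18). Lattice averages [20] give $1.026\pm0.005$ for the physical double ratio, which is above 1, as predicted, but 1.3% below our range. The corresponding shift in $R$ would move $\delta_B$ by about 1 MeV. For the decay constants themselves, lattice QCD remains far more accurate than the lowest-order formula.

Within the model, the failure of the first-order relation is unavoidable. Heavy-quark recoil raises $R$ above 1 in every admissible potential, by an amount consistent with the CMS measurement.

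## 6. References

1. J. L. Rosner and M. B. Wise, Phys. Rev. D **47** (1993) 343.
2. J. L. Rosner, "Heavy meson masses and decay constants," hep-ph/9211316.
3. J. F. Amundson, J. L. Rosner, M. A. Kelly, N. Horwitz and S. L. Stone, hep-ph/9207235.
4. J. L. Goity and C. P. Jayalath, Phys. Lett. B **650** (2007) 22.
5. L. Randall and E. Sather, Phys. Lett. B **303** (1993) 345.
6. CMS Collaboration, arXiv:2508.05820.
7. J. L. Rosner, C. Quigg and H. B. Thacker, Phys. Lett. **74B** (1978) 350.
8. C. Quigg and J. L. Rosner, Phys. Rep. **56** (1979) 167; H. Grosse and A. Martin, Phys. Rep. **60** (1980) 341.
9. M. Frank and P. J. O'Donnell, Phys. Lett. **159B** (1985) 174; D. S. Hwang and G.-H. Kim, hep-ph/9701295; A. M. Badalian, B. L. G. Bakker and I. V. Danilkin, arXiv:1006.4880.
10. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Ch. 6.
11. J. J. Loeffel, A. Martin, B. Simon and A. S. Wightman, Phys. Lett. **30B** (1969) 656.
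12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.
13. Particle Data Group, S. Navas *et al.*, Phys. Rev. D **110** (2024) 030001.
14. BESIII Collaboration, arXiv:2510.20330.
15. B. Grinstein, Phys. Rev. Lett. **71** (1993) 3067.
16. S. J. Collins, T. D. Imbo, B. A. King and E. C. Martell, hep-ph/9610547.
17. N. Isgur, D. Scora, B. Grinstein and M. B. Wise, Phys. Rev. D **39** (1989) 799; S. Godfrey and N. Isgur, Phys. Rev. D **32** (1985) 189.
18. R. J. Dowdall, C. T. H. Davies, T. C. Hammant and R. R. Horgan, Phys. Rev. D **86** (2012) 094510, as quoted in [6].
19. R. J. Hudspith, D. Mohler and M. Stolz, arXiv:2608.15377.
20. Flavour Lattice Averaging Group, Y. Aoki *et al.*, arXiv:2411.04268.
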